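\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\y}{\mathbf y}
\newcommand{\eps}{\varepsilon}

\title[Relatively prime integer parts]{On integers $n$ for which $\lfloor f(n)\rfloor$ and $\lfloor g(n)\rfloor$ are relatively prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f_1,\dots,f_s$ be smooth functions of polynomial growth whose Weyl sums admit a power saving. We prove that the points $(n,\fl{f_1(n)},\dots,\fl{f_s(n)})$ obey the geometric sieve of Ekedahl and Poonen: coprime integer polynomials take coprime values at these points with the expected density, and with a power-saving error term. In particular, $\fl{n^a}$ and $\fl{n^b}$ are coprime with density $6/\pi^2$ for all distinct positive non-integers $a,b$. We apply this to two questions of Bergelson and Richter on Hardy fields. We show that the coordinate $n$ can be deleted from their theorem on $\gcd(n,\fl{f_1(n)},\dots,\fl{f_s(n)})$. We also show that their proposed condition for $n$ and $\fl{f(n)}$ to be coprime with density $6/\pi^2$ is insufficient, and we give a sharp replacement. The proof handles large primes by covering the sequence with short pieces of integer polynomial curves and taking a resultant on each piece.
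\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

For a real function $f$, put
\[
 \mathcal S_f(x):=\#\{n\le x:\gcd(n,\fl{f(n)})=1\}.
\]
Answering a question of Roth, Watson~\cite{Wat} obtained
\begin{equation}\label{watson}
 \mathcal S_f(x)\sim\frac{6x}{\pi^2}
\end{equation}
for $f(t)=\alpha t$ with $\alpha$ irrational. Erd\H os and Lorentz~\cite{EL} proved \eqref{watson} for many functions of sublinear growth, and Delmer and Deshouillers~\cite{DD} proved it for $f(t)=t^a$ with $a>0$ not an integer.

Bergelson and Richter~\cite{BR} considered eventually positive functions $f_1,\dots,f_s$ from a Hardy field. Write $u\prec v$ if $u/v\to0$, write $\log_k$ for the $k$-fold iterated logarithm, and put
\[
 \Lambda(t):=\log t\,\log_4t.
\]
They showed that $\gcd(n,\fl{f_1(n)},\dots,\fl{f_s(n)})=1$ holds with density $1/\zeta(s+1)$ under the hypotheses
\begin{itemize}
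\item[(A)] $f_i\succ\Lambda$ for every $i$;
\item[(B)] for every $i$ there is $j\in\N$ with $t^{j-1}\prec f_i\prec t^j$;
\item[(C)] $f_{i+1}/f_i\succ(\log_2t)^4$ for $1\le i<s$.
\end{itemize}
We address two problems that they left open.

The first \cite[Question~3]{BR} is to do without the coordinate $n$. That coordinate keeps every common divisor below $x$. Without it the divisors can be far larger than the number of terms, and exponential sums do not control them. This obstacle is discussed by Suzuki~\cite{Suz}, who treated $\gcd(\fl{m^a},\fl{n^b})$ with independent variables $m,n$, and by Deshouillers and Naik~\cite{DN}.

The second \cite[Question~4]{BR} is whether, for \eqref{watson}, one may replace (B) by
\begin{itemize}
\item[(B$'$)] $f$ has polynomial growth, and $f-Q\succ\log t$ for every $Q\in\Q[t]$.
\end{itemize}
Work in this direction has concentrated on polynomials. Banks and Shparlinski~\cite{BS}, under Diophantine conditions, and Champagne~\cite{Cham}, without them, treated tuples of polynomials containing a linear one. Chatterjee~\cite{Chat} recently proved \eqref{watson} for $f(t)=\alpha t^2$ and every irrational $\alpha$.

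Our main theorem controls common divisors of every size. It is the analogue, for a one-parameter sequence, of the theorem of Ekedahl~\cite{Eke} and Poonen~\cite{Poo} on coprime values of polynomials at all integer points of a box.

\begin{theorem}\label{thm:main}
Let $f=(f_1,\dots,f_s):[1,\infty)\to\R^s$. Suppose that there are $A,\eps>0$ such that
\begin{itemize}
\item[(i)] for every $j\ge0$ and all large $t$, $f$ is of class $C^j$ and $f^{(j)}(t)\ll_jt^{A-j}$;
\item[(ii)] $\sum_{n\le x}e(\xi\cdot f(n))\ll x^{1-\eps}$ uniformly for $\xi\in\Z^s$ with $0<|\xi|\le x^\eps$.
\end{itemize}
Let $F_1,\dots,F_r\in\Z[x_0,\dots,x_s]$, $r\ge2$, be nonzero polynomials with no non-constant common factor. Let $\rho(\ell)$ be their number of common zeros modulo $\ell$, and put
\[
 \mathcal D(n):=\gcd_{1\le i\le r}F_i\bigl(n,\fl{f_1(n)},\dots,\fl{f_s(n)}\bigr).
\]
Then there is $\delta>0$ such that
\begin{equation}\label{main1}
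 \#\{n\le x:\mathcal D(n)=1\}=x\prod_p\Bigl(1-\frac{\rho(p)}{p^{s+1}}\Bigr)+O(x^{1-\delta})
\end{equation}
and, uniformly for $M\ge1$,
\begin{equation}\label{main2}
 \#\{n\le x:p\mid\mathcal D(n)\text{ for some prime }p>M\}\ll\frac xM+x^{1-\delta}.
\end{equation}
The exponent $\delta$ and the implied constants depend only on $f$ and the $F_i$.
\end{theorem}

\begin{corollary}\label{cor:hardy}
Let $f_1,\dots,f_s$ be functions of polynomial growth from a Hardy field. Suppose that for every nontrivial real linear combination $h$ of them, and every $Q\in\R[t]$, there is $\sigma>0$ with $h-Q\succ t^\sigma$. Then Theorem~\ref{thm:main} applies. In particular, if $a,b$ are distinct positive non-integers, then for some $\delta>0$
\[
 \#\{n\le x:\gcd(\fl{n^a},\fl{n^b})=1\}=\frac{6x}{\pi^2}+O(x^{1-\delta}).
\]
The same formula holds for $\gcd(\fl{n^a},\fl{(n+1)^a})$ if $a>1$ is not an integer.
\end{corollary}

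For $1<a<2$, Deshouillers, Drmota and M\"ullner~\cite{DDM} found arbitrarily long blocks of consecutive terms of $(\fl{n^a})$ that are pairwise coprime. Deshouillers and Naik~\cite{DN} asked whether such blocks exist for a class of functions that contains $t^a$ for every non-integer $a>1$. For these powers they exist in abundance.

\begin{corollary}\label{cor:blocks}
Let $a>1$ be a non-integer and $H\in\N$. The set of $n$ for which $\fl{n^a},\dots,\fl{(n+H)^a}$ are pairwise coprime has positive lower density.
\end{corollary}

The next theorem solves the first problem, with a weaker condition in place of (C).

\begin{theorem}\label{thm:q3}
Let $s\ge2$, and let $f_1,\dots,f_s$ be eventually positive functions from a Hardy field that satisfy \textup{(A)}, \textup{(B)} and $f_{i+1}/f_i\succ\log_2t$ for $1\le i<s$. Then $\gcd(\fl{f_1(n)},\dots,\fl{f_s(n)})=1$ holds with density $1/\zeta(s)$.
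\end{theorem}

For the second problem, what matters is the distance from real polynomials.

\begin{theorem}\label{thm:q4}
Let $f$ be a function of polynomial growth from a Hardy field.
\begin{itemize}
\item[(a)] If $f-Q\succ\Lambda$ for every $Q\in\R[t]$, then \eqref{watson} holds.
\end{itemize}
Otherwise write $f=P+g$ with $P\in\R[t]$, $P(0)=0$ and $g\ll\Lambda$.
\begin{itemize}
\item[(b)] If $P\in\Q[t]$, then \eqref{watson} fails.
\item[(c)] If $P\notin\Q[t]$, then \eqref{watson} holds provided that $g$ is bounded, or $|g|\asymp\Lambda$, or some coefficient of $P$ is irrational and not a Liouville number.
\item[(d)] If $1\prec g\prec\Lambda$ and $k\in\N$, then $\liminf_{x\to\infty}\mathcal S_{\alpha t^k+g}(x)/x=0$ for a dense $G_\delta$ set of irrationals $\alpha$.
\end{itemize}
\end{theorem}

Thus Question~4 has a negative answer, for two different reasons: both $t^2+\log t\log_5t$ and, for suitable irrational $\alpha>0$, $\alpha t^2+\log_2t$ satisfy (A) and (B$'$) but not \eqref{watson}. The hypothesis of (a) is necessary and sufficient for \eqref{watson} to hold for $f+Q$ for all $Q\in\R[t]$. Part (c) with $g=0$ contains the theorems of Watson and Chatterjee. In the range $1\prec g\prec\Lambda$ we do not determine exactly which Liouville coefficients are exceptional.

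\medskip\noindent\textbf{Overview of the proof.}
On a short interval $f$ is close to a polynomial map $P$, and small moduli are handled by Weyl's inequality (Section~\ref{sec:small}). For large primes, Ekedahl's method cuts a box into lines and observes that a common prime divisor of two polynomials on a line divides their resultant (see also \cite{Bha,BHB}). We replace lines by curves. For suitable steps $t$, the points $(n+ht,\fl{P(n+ht)})$ with $|h|\le H$ lie on boundedly many integer polynomial curves. The resultant on such a curve is huge, but if it is nonzero it has only $O(\log x)$ prime factors, and this suffices when $H$ is a small power of $x$.

The resultant might vanish, and the whole curve might lie, modulo a large prime, in the variety to be avoided. We exclude both possibilities by fixing $n$ and varying $t$, which moves the tangent direction of the curve freely (Section~\ref{sec:decomp}). Double counting then gives a bound that is uniform in $P$ (Section~\ref{sec:large}). Theorem~\ref{thm:main} and its corollaries follow in Section~\ref{sec:proof}. Sections~\ref{sec:q3} and~\ref{sec:q4} add the arguments needed for slowly growing functions.

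Polynomial patterns in Hardy sequences have been used before, for example by Frantzikinakis and Wierdl~\cite{FW} and in \cite{DDM,DN}. The degree reduction in Section~\ref{sec:large} is an abelian version of the factorization argument of Green and Tao~\cite{GT}. In Section~\ref{sec:q4}, the passage to $q\fl{f(n)}-Q(n)$ follows Estermann~\cite{Est} (see also \cite{Cham}), and the counterexamples adapt the idea behind those of Erd\H os and Lorentz~\cite[\S3]{EL}.

\section{Notation and Conventions}\label{sec:notation}

As usual $e(t)=e^{2\pi it}$, $\|t\|$ is the distance from $t$ to $\Z$, and $p$ is a prime. We put $\langle t\rangle:=\fl{t+1/2}$. The operations $\fl\cdot$, $\{\cdot\}$ and $\langle\cdot\rangle$ act on vectors coordinatewise, and $|\xi|$ is the maximum norm. The length of an interval or volume of a box $B$ is $|B|$. The \emph{height} of a polynomial is the largest absolute value of a coefficient. Two nonzero polynomials are \emph{coprime} if they have no non-constant common factor. Every prime divides $0$.

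Let $K\ge1$ and $T\in\N$. A polynomial map $P(t)=\sum_{j=0}^D\alpha_jt^j$ with $\alpha_j\in\R^s$ is \emph{$(K,T)$-irrational} if, for every $\xi\in\Z^s$ with $0<|\xi|\le K$, there is $1\le j\le D$ such that
\[
 \|\xi\cdot\alpha_j\|>KT^{-j}.
\]
This forces $K<T^D$. The property persists if we decrease $K$, increase $T$ or change $\alpha_0$.

In Sections~\ref{sec:small}--\ref{sec:large} we write $\y(n):=(n,\fl{P(n)})\in\Z^{s+1}$. There, implied constants and the small constant $c\in(0,1]$ depend only on $s$ and the degree bounds $D,d$. In later sections they may depend on the given functions and polynomials.

\section{Some Standard Inputs}\label{sec:inputs}

\begin{theorem}[Weyl's inequality; {\cite[Proposition~4.3 and Lemma~4.5]{GT}}]\label{weyl}
For each $D$ there is $C$ with the following property. Let $Q(t)=\sum_{j=0}^D\alpha_jt^j\in\R[t]$, $0<\delta<1/2$ and $T\ge\delta^{-C}$.
\begin{itemize}
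\item[(a)] If $|\sum_{n\in I}e(Q(n))|\ge\delta T$ for an interval $I\subseteq[1,T]$, then there is $1\le q\le\delta^{-C}$ with $\|q\alpha_j\|\le\delta^{-C}T^{-j}$ for $1\le j\le D$.
\item[(b)] If $0<\eta\le\delta/4$ and $\|Q(n)\|\le\eta$ for at least $\delta T$ integers $1\le n\le T$, then there is $1\le q\le\delta^{-C}$ with $\|q\alpha_j\|\le\eta\delta^{-C}T^{-j}$ for $1\le j\le D$.
\end{itemize}
\end{theorem}

The cited statements use the binomial basis and initial segments. To obtain the form above, multiply $q$ by $D!$ and write $I$ as a difference of two initial segments.

\begin{theorem}[Erd\H os--Tur\'an--Koksma; {\cite[Theorem~1.21]{DT}}]\label{etk}
For $u_1,\dots,u_T\in\R^s$, a box $B\subseteq[0,1)^s$ and $U\ge1$,
\[
 \#\{n\le T:\{u_n\}\in B\}-|B|T\ll_s\frac TU+\sum_{0<|\xi|\le U}\Bigl|\sum_{n\le T}e(\xi\cdot u_n)\Bigr|.
\]
\end{theorem}

\begin{lemma}[Mahler; {\cite[Chapters~V and~VIII]{Cas}}]\label{mahler}
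Let $\nu$ be a norm on $\R^m$ whose dual norm is at least $K$ at every nonzero point of $\Z^m$. Then $\Z^m$ has a basis $b_1,\dots,b_m$ with $\nu(b_i)\ll_m1/K$.
\end{lemma}

We use two standard counts of zeros. A nonzero polynomial of degree at most $d$ over a field has at most $dU^{m-1}$ zeros in a product of $m$ sets of size $U$ (the Schwartz--Zippel bound). Two fixed coprime polynomials in $\Z[x_1,\dots,x_m]$ have $O(p^{m-2})$ common zeros modulo $p$ (see \cite{BD}).

A Hardy field is a field of germs of real functions at $+\infty$ that is closed under differentiation. We may enlarge it to contain $\R$ and $t$ and to be closed under $\exp$ and $\log|\cdot|$; see \cite{Ros}. Its elements are eventually monotone, so l'H\^opital's rule gives $\lim u/v=\lim u'/v'$ whenever $|v|\to\infty$. For $h$ of polynomial growth put $\deg h:=\lim\log|h(t)|/\log t$, with $\deg0=-\infty$. Comparison with powers of $t$ gives
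\begin{equation}\label{H1}
 \deg h'\le\deg h-1,\qquad\text{with equality if }|h|\to\infty.
\end{equation}
If $\deg h=0$, then $th'/h\to0$. Hence, for fixed $R$,
\begin{equation}\label{H2}
 h(t)\sim h(N)\qquad(N\le t\le RN,\ N\to\infty).
\end{equation}
If $\deg h=0$ and $h\to+\infty$, then \eqref{H2} also applies to $th'(t)$, and
\begin{equation}\label{H3}
 \lim\frac{th'}{\log_3h}=\lim\frac{h/\log_3h}{\log t}=\lim\frac h\Lambda\in[0,\infty].
\end{equation}
Here we used $(h/\log_3h)'\sim h'/\log_3h$ and $\Lambda/\log_3\Lambda\sim\log t$.

\begin{theorem}[Boshernitzan {\cite[Theorem~1.3]{Bos}}]\label{bosh}
Let $h$ be a function of polynomial growth from a Hardy field. Then $(h(n))$ is equidistributed modulo $1$ if and only if $h-Q\succ\log t$ for every $Q\in\Q[t]$.
\end{theorem}

The last input is proved in Appendix~\ref{app}.

\begin{lemma}\label{wronski}
Let $g=(g_1,\dots,g_s)$ consist of functions of polynomial growth from a Hardy field, and let $\lambda\in\R$. If every nontrivial real linear combination of the $g_i$ has degree greater than $\lambda$, then there is $\sigma\in(0,1)$ such that, for all large $t$ and all $\xi\in\R^s$,
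\[
 \max_{0\le j<s}t^j|\xi\cdot g^{(j)}(t)|\ge|\xi|t^{\lambda+\sigma}.
\]
\end{lemma}

\section{Small Divisor Estimates}\label{sec:small}

\begin{lemma}\label{small}
Let $P$ be $(K,T)$-irrational of degree at most $D$, and let $I\subseteq[1,T]$ be an interval.
\begin{itemize}
\item[(a)] $\sum_{n\in I}e(\xi\cdot P(n))\ll TK^{-c}$ for $0<|\xi|\le K^c$.
\item[(b)] $\#\{n\in I:\{P(n)\}\in B\}=|B||I|+O(TK^{-c})$ for every box $B\subseteq[0,1)^s$.
\item[(c)] $\#\{n\in I:\y(n)\equiv b\pmod\ell\}=|I|\ell^{-s-1}+O(TK^{-c})$ for all $\ell\in\N$ and $b\in\Z^{s+1}$.
\item[(d)] If $R\in\Z[x_0,\dots,x_s]$ is nonzero of degree at most $d$, then $R(\y(n))=0$ for $O(TK^{-c})$ integers $1\le n\le T$, uniformly in the coefficients of $R$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $K$ is large. Put $\delta:=K^{-1/(D(C+1))}$, with $C$ from Theorem~\ref{weyl}, so that $\delta^{-C-1}\le\min(K,T)$. If $\ell\le1/\delta$, $0<|\xi|\le1/\delta$ and $\xi_0\in\Z$, then
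\[
 \Bigl|\sum_{n\in I}e\Bigl(\frac{\xi_0n+\xi\cdot P(n)}\ell\Bigr)\Bigr|<\delta T.
\]
Otherwise Theorem~\ref{weyl}(a), after multiplication by $\ell$, would give $q\le\delta^{-C}$ with $\|q\xi\cdot\alpha_j\|\le\ell\delta^{-C}T^{-j}$ for all $j\ge1$, contrary to irrationality. This proves (a).

Averaging over $\xi_0$, we get the same bound with $n$ restricted to a class modulo $\ell$. By Theorem~\ref{etk} with $U=\delta^{-1/(s+1)}$, the number of $n\in I$ in that class with $\{P(n)/\ell\}\in B$ is $|B||I|/\ell+O(T/U)$. This gives (b), and also (c) for $\ell\le1/\delta$. For larger $\ell$, both the count and the main term in (c) are $O(\delta T)$.

For (d), divide $R$ by the greatest common divisor of its coefficients, and choose a prime $\ell\asymp K^{c/(s+1)}$. Then $R$ has at most $d\ell^s$ zeros modulo $\ell$. By (c) the count is $\ll T/\ell+\ell^sTK^{-c}\ll TK^{-c/(s+1)}$, and it remains to decrease $c$.
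\end{proof}

\section{A Decomposition into Polynomial Curves}\label{sec:decomp}

Fix integers $1\le d_1,\dots,d_s\le D$ and a map $P=(P_1,\dots,P_s)=\sum_j\alpha_jt^j$ with $\deg P_i\le d_i$. Put
\[
 E:=\{(i,j):1\le i\le s,\ 1\le j\le d_i\}.
\]
For $b\in\Z^{s+1}$ and variables $w=(w_0,(w_{ij})_{(i,j)\in E})$ and $z$, define
\[
 \Gamma_b(w,z):=b+\Bigl(w_0z,\ \sum_{j=1}^{d_1}w_{1j}z^j,\ \dots,\ \sum_{j=1}^{d_s}w_{sj}z^j\Bigr).
\]
For integers $n,t$, define
\[
 \beta_n(t):=\Bigl(\frac{P_i^{(j)}(n)}{j!}\,t^j\Bigr)_{(i,j)\in E},\qquad
 w(n,t):=(t,\langle\beta_n(t)\rangle),\qquad
 \gamma_{n,t}(z):=\Gamma_{\y(n)}(w(n,t),z).
\]
Thus $\gamma_{n,t}$ is the integer polynomial curve through $\y(n)$ obtained by rounding the coefficients of $(n+tz,P(n+tz))$. Given $H\in\N$, we call $t$ \emph{$\kappa$-admissible} for $n$ if $\|\beta_n(t)_{ij}\|\le\kappa H^{-j}$ for all $(i,j)\in E$. Put $\kappa_0:=2^{-D-3}$.

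\begin{lemma}\label{shift}
Let $t$ be $\kappa_0$-admissible for $n$, and let $h$ be an integer with $|h|\le H$. Then $t$ is $\frac14$-admissible for $n+ht$, and
\[
 \gamma_{n+ht,t}(z)=\gamma_{n,t}(z+h)+v\qquad\text{for some }v\in\{0\}\times\{-1,0,1\}^s.
\]
\end{lemma}

\begin{proof}
We have $P_i(n+tz)=\gamma_{n,t}(z)_i+\{P_i(n)\}+\sum_{k=1}^{d_i}\theta_{ik}z^k$ with $|\theta_{ik}|\le\kappa_0H^{-k}$. Replace $z$ by $z+h$. For every $j\ge0$, the coefficient of $z^j$ in the last sum then has absolute value at most
\[
 \kappa_0H^{-j}\sum_{k\le D}\binom kj\le\tfrac14H^{-j}.
\]
Since $\gamma_{n,t}(z+h)$ has integer coefficients, both claims follow.
\end{proof}

The next two lemmas will show that most of these curves are in general position.

\begin{lemma}\label{res}
Let $X\ge2$, and let $F,G\in\Z[x_0,\dots,x_s]$ be coprime, of degree at most $d$ and height at most $X$. Let $b\in\Z^{s+1}$ with $F(b)\ne0$. Then the ideal of $\Z[w,z]$ generated by $F\circ\Gamma_b$ and $G\circ\Gamma_b$ contains a nonzero polynomial $R_b\in\Z[w]$ of degree $O(1)$ and height at most $(X+|b|)^{O(1)}$.
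\end{lemma}

\begin{proof}
Let $\mathcal Z$ be the set of complex common zeros $(w,z)$ of the two polynomials. It has no point with $z=0$, because $F(b)\neq0$. For fixed $z\ne0$, the affine map $w\mapsto\Gamma_b(w,z)$ is onto $\mathbb C^{s+1}$, as one sees by varying $w_0,w_{11},\dots,w_{s1}$. The common zeros of $F$ and $G$ have codimension at least two, and therefore so does the fibre of $\mathcal Z$ over $z$. Hence $\mathcal Z$ contains no hypersurface, and $F\circ\Gamma_b$ and $G\circ\Gamma_b$ are coprime. Take for $R_b$ their resultant with respect to $z$, or, if one of them does not involve $z$, that polynomial itself.
\end{proof}

\begin{lemma}\label{linear}
Let $v\in\R^s$, and suppose that $t\mapsto tv$ is $(K,T)$-irrational. Let $p>K$, and let $\Phi\in\mathbb F_p[x_0,\dots,x_s]$ be nonzero of degree at most $d$. Then
\[
 \#\{1\le t\le T:\Phi(t,\langle tv\rangle)=0\}\ll T/K.
\]
\end{lemma}

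\begin{proof}
Consider the norm $\nu(t,u):=\max(|t|/T,|u-tv|)$ on $\R\times\R^s$. Its dual norm at $(\xi_0,\xi)$ is $T|\xi_0+\xi\cdot v|+\sum_{i\ge1}|\xi_i|$. By irrationality, and since $T>K$, this is at least $K$ at every nonzero integer point. Lemma~\ref{mahler} gives a basis $b_0,\dots,b_s$ of $\Z^{s+1}$ with $\nu(b_i)\ll1/K$.

Tile $\Z^{s+1}$ by translates of $\{\sum_iu_ib_i:0\le u_i<\fl K\}$. On each tile, $\Phi$ is a nonzero polynomial in the $u_i$, and the values of each $u_i$ are distinct modulo $p$. So $\Phi$ vanishes on a proportion $O(1/K)$ of the tile. The points to be counted satisfy $\nu\le1$. The tiles containing such a point lie in a ball $\nu\ll1$, which has $O(T)$ integer points.
\end{proof}

To apply these lemmas we need $\beta_n$ to be irrational for most $n$. We call $P$ \emph{$(L,T)$-reduced} if
\begin{equation}\label{reduced}
 \|\xi\cdot\alpha_k\|>LT^{-k}
\end{equation}
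for every $k$ and every $\xi\in\Z^s$ with $0<|\xi|\le L$ that is supported on $\{i:d_i=k\}$. A reduced map is $(L,T)$-irrational: given $\xi$, take for $k$ the largest $d_i$ with $\xi_i\ne0$.

\begin{lemma}\label{regular}
There is $\eps_1=\eps_1(s,D)\in(0,1)$ with the following property. Let $P$ be $(L,T)$-reduced with $L$ large. Put $L_1:=L^{\eps_1}$, and let $T_1$ be an integer with $T/(2L_1)\le T_1\le T$. Then $\beta_n$ is $(L_1,T_1)$-irrational for all but at most $T/L_1$ integers $1\le n\le2T$.
\end{lemma}

\begin{proof}
If $\beta_n$ is not $(L_1,T_1)$-irrational, there are $j\ge1$ and $\xi\in\Z^s$, supported on $\{i:d_i\ge j\}$ and with $0<|\xi|\le L_1$, such that
\begin{equation}\label{irreg}
 \bigl\|\xi\cdot P^{(j)}(n)/j!\bigr\|\le L_1T_1^{-j}\le(2L_1)^{D+1}T^{-j}.
\end{equation}
Suppose that the lemma fails. Then a single pair $(j,\xi)$ satisfies \eqref{irreg} for a proportion at least $L_1^{-O(1)}$ of the $n\le2T$. Let $k\ge j$ be the largest $d_i$ with $\xi_i\ne0$, and let $\xi'\ne0$ be the restriction of $\xi$ to $\{i:d_i=k\}$. The polynomial in \eqref{irreg} has degree at most $k-j$ in $n$, and its coefficient of $n^{k-j}$ is $\binom kj\xi'\cdot\alpha_k$. Hence there is $1\le q\le L_1^{O(1)}$ with
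\[
 \Bigl\|q\binom kj\xi'\cdot\alpha_k\Bigr\|\le L_1^{O(1)}T^{-k}.
\]
This is immediate if $k=j$. If $k>j$ it follows from Theorem~\ref{weyl}(b), whose hypotheses hold for small $\eps_1$ because $T>L^{1/D}$. For small $\eps_1$ we have contradicted \eqref{reduced}.
\end{proof}

\section{Large Divisor Estimates}\label{sec:large}

Let $\mathcal B(P,F,G;K)$ be the set of $1\le n\le T$ for which $F(\y(n))$ and $G(\y(n))$ have a common prime divisor $p>K$ such that $F$ is not the zero polynomial modulo $p$. This section proves the following uniform bound.

\begin{theorem}\label{large}
Let $X\ge\max(T,3)$. Let $P$ be $(K,T)$-irrational, of degree at most $D$ and height at most $X$. Let $F,G\in\Z[x_0,\dots,x_s]$ be coprime, of degree at most $d$ and height at most $X$. Then
\[
 \#\mathcal B(P,F,G;K)\ll TK^{-c}\log X,
\]
where $c>0$ and the implied constant depend only on $s$, $D$ and $d$.
\end{theorem}

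We begin with reduced maps.

\begin{lemma}\label{base}
Let $X,F,G$ be as in Theorem~\ref{large}, and let $P$ be $(L,T)$-reduced of height at most $X$. Then $\#\mathcal B(P,F,G;L)\ll TL^{-c}\log X$.
\end{lemma}

\begin{proof}
We may assume that $L$ is large. Let $L_1$ be as in Lemma~\ref{regular}. Let $c_1\le1$ be an exponent for which Lemma~\ref{small} holds in dimension $\#E$. Put
\[
 J:=\sum_{(i,j)\in E}j,\qquad H:=\fl{L_1^{c_1/(2J)}},\qquad T_1:=\fl{T/H}.
\]
Call $n$ \emph{regular} if $\beta_n$ is $(L_1,T_1)$-irrational. By Lemma~\ref{small}(b), for regular $n$ and $\kappa\in\{\kappa_0,\frac14\}$,
\begin{equation}\label{bohr}
 \#\{1\le t\le T_1:t\text{ is $\kappa$-admissible for }n\}\asymp T_1H^{-J}.
\end{equation}
Let $\mathcal B$ be the set of regular $n\in\mathcal B(P,F,G;L)$ with $F(\y(n))\ne0$. By Lemmas~\ref{regular} and~\ref{small}(d), it suffices to prove that $\#\mathcal B\ll TH^{-1}\log X$.

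For each $n\in\mathcal B$ fix a prime $p(n)>L$ as in the definition of $\mathcal B(P,F,G;L)$. Call a pair $(n,t)$, with $n\in\mathcal B$ and $1\le t\le T_1$, \emph{good} if
\begin{enumerate}
\item $t$ is $\kappa_0$-admissible for $n$;
\item $R_{\y(n)}(w(n,t))\ne0$, with $R_{\y(n)}$ from Lemma~\ref{res};
\item $F(\gamma_{n,t}(z))$ is not the zero polynomial modulo $p(n)$.
\end{enumerate}
We count good pairs in two ways.

\smallskip\noindent\emph{Step 1: a lower bound.}
Fix $n\in\mathcal B$. Lemma~\ref{small}(d), applied to the map $\beta_n+(\frac12,\dots,\frac12)$, shows that (2) fails for $O(T_1L_1^{-c_1})$ values of $t$.

For (3), let $\Phi(u)$ be the nonzero homogeneous part of lowest degree of $F(\y(n)+u)$ modulo $p(n)$. The coefficient of $z^{\deg\Phi}$ in $F(\gamma_{n,t}(z))$ is congruent to $\Phi(t,\langle tP'(n)\rangle)$. Since $n$ is regular, $t\mapsto tP'(n)$ is $(L_1,T_1)$-irrational. By Lemma~\ref{linear}, (3) fails for $O(T_1/L_1)$ values of $t$.

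Both exceptional sets have size $O(T_1H^{-2J})$. So \eqref{bohr} gives
\begin{equation}\label{lower}
 \#\{\text{good pairs}\}\gg T_1H^{-J}\,\#\mathcal B.
\end{equation}

\smallskip\noindent\emph{Step 2: good pairs on one progression.}
Fix $t\le T_1$. As $Ht\le T$, we can cover $\{1,\dots,T\}$ by disjoint progressions in $\{1,\dots,2T\}$, each with difference $t$ and $H$ terms. Call such a progression \emph{active} if it contains some $n$ with $(n,t)$ good. We claim that it then contains only $O(\log X)$ such $n$.

By Lemma~\ref{shift}, these $n$ fall into at most $3^s$ classes such that, if $n_1$ and $n=n_1+ht$ lie in the same class, then
\[
 \gamma_{n,t}(z)=\gamma_{n_1,t}(z+h).
\]
Fix a class and an element $n_1$ of it. For $n=n_1+ht$ in the class, $p(n)$ divides both $F(\gamma_{n_1,t}(h))$ and $G(\gamma_{n_1,t}(h))$. It therefore divides $R_{\y(n_1)}(w(n_1,t))$, which is a nonzero integer of size $X^{O(1)}$. So $O(\log X)$ primes occur as $p(n)$. Modulo each of them, $F(\gamma_{n_1,t}(z))$ is nonzero by (3) and has degree at most $dD$. The $H$ possible values of $h$ are distinct modulo $p(n)$, since $p(n)>H$. Each prime thus accounts for at most $dD$ elements, and the claim follows.

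\smallskip\noindent\emph{Step 3: the number of active progressions.}
By Lemma~\ref{shift}, $t$ is $\frac14$-admissible for each of the $H$ terms of an active progression of difference $t$. By \eqref{bohr} and Lemma~\ref{regular}, the number of pairs $n\le2T$, $t\le T_1$ with $t$ $\frac14$-admissible for $n$ is
\[
 \ll TT_1H^{-J}+TT_1/L_1\ll TT_1H^{-J}.
\]
Hence there are $O(TT_1H^{-J-1})$ active progressions in all. By Step~2 there are $O(TT_1H^{-J-1}\log X)$ good pairs, and comparison with \eqref{lower} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{large}]
Let $0\le d_i\le D$ be bounds for the degrees of the $P_i$. We use induction on $d_1+\dots+d_s$, for all $d$ simultaneously. If some $d_i=0$, then $P$ cannot be irrational and there is nothing to prove. Assume that all $d_i\ge1$ and that $K$ is large. Put $L:=K^{\eps_2}$, where $\eps_2\in(0,1/2)$ is chosen below. If $P$ is $(L,T)$-reduced, we apply Lemma~\ref{base}.

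Otherwise there are $k\ge1$ and $\xi$ supported on $\{i:d_i=k\}$, with $0<|\xi|\le L$, such that
\[
 \xi\cdot\alpha_k=m+\theta,\qquad m\in\Z,\quad|\theta|\le LT^{-k}.
\]
We may suppose that $\xi_1\ne0$. Define $\tilde P$ by
\[
 \tilde P_1(t):=\xi\cdot P(t)-(m+\theta)t^k,\qquad\tilde P_i:=P_i\quad(i\ge2).
\]
Then $\deg\tilde P_1\le d_1-1$.

The map $\tilde P$ is $(\tilde K,T)$-irrational with $\tilde K:=K/(2L)$. Indeed, suppose that $\chi\in\Z^s$ violates this, and put $\chi^*:=\chi_1\xi+(0,\chi_2,\dots,\chi_s)$. Then $0<|\chi^*|\le K$ and $\chi^*\cdot P=\chi\cdot\tilde P+\chi_1(m+\theta)t^k$. So $\|\chi^*\cdot\alpha_j\|\le(1+L)\tilde KT^{-j}\le KT^{-j}$ for all $j\ge1$, which is impossible.

For $1\le n\le T$ we have $\xi\cdot\fl{P(n)}-mn^k=\fl{\tilde P_1(n)}+u$ for an integer $u=O(L)$. This says that $\y(n)=\psi_u(n,\fl{\tilde P(n)})$, where
\[
 \psi_u(x_0,\dots,x_s):=\Bigl(x_0,\ \frac{x_1+u+mx_0^k-\sum_{i\ge2}\xi_ix_i}{\xi_1},\ x_2,\dots,x_s\Bigr).
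\]
The map $\psi_u$ is a polynomial automorphism over $\Z[1/\xi_1]$. Hence $F_u:=\xi_1^d\,F\circ\psi_u$ and $G_u:=\xi_1^d\,G\circ\psi_u$ are coprime integer polynomials of degree at most $dD$. They and $\tilde P$ have height $X^{O(1)}$. For $p>K\ge|\xi_1|$, the polynomial $F_u$ is nonzero modulo $p$ whenever $F$ is. Therefore
\[
 \mathcal B(P,F,G;K)\subseteq\bigcup_{u\ll L}\mathcal B(\tilde P,F_u,G_u;\tilde K).
\]
By induction the right side has $O(LT\tilde K^{-c'}\log X)$ elements, where $c'\in(0,1]$ does not depend on $\eps_2$. The choice $\eps_2=c'/4$ finishes the proof.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F:=F_1$, and let $G$ be a nonzero integer linear combination of the $F_i$ that is coprime to $F$. Such a $G$ exists because each irreducible factor of $F$ excludes only a proper subspace of coefficients. It follows that $\rho(p)\ll p^{s-1}$, and so $\rho(\ell)\ll\ell^{s-1/2}$ for squarefree $\ell$. By dyadic decomposition it suffices to prove \eqref{main1} and \eqref{main2} for $n\in(N,2N]$ with $N$ large.

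We may assume that $\eps<1$. Put $T:=\fl{N^{1-\eps/4}}$ and $K:=N^{\eps/4}$, and fix an integer $D\ge4(A+1)/\eps$. For an integer $n_0\in[N,2N]$, let $P$ be the Taylor polynomial of degree $D$ of $u\mapsto f(n_0+u)$. By (i),
\begin{equation}\label{taylor}
 f(n_0+u)=P(u)+O(1/N)\qquad(0\le u\le T).
\end{equation}
The map $P$ is $(K,T)$-irrational. If not, there is $0<|\xi|\le K$ such that $\|\xi\cdot(P(u)-P(0))\|\le1/100$ for all integers $1\le u\le U:=T/(100DK)$. Then
\[
 \Bigl|\sum_{u\le U}e(\xi\cdot f(n_0+u))\Bigr|\gg U\gg N^{1-\eps/2},
\]
contrary to (ii). By \eqref{taylor} and Lemma~\ref{small}(b), $\fl{f(n_0+u)}=\fl{P(u)}$ for all but $O(TK^{-c})$ integers $1\le u\le T$.

Up to $O(T)$ integers, any interval $I\subseteq(N,2N]$ is a disjoint union of blocks $n_0+\{1,\dots,T\}$. Put $\eta:=c\eps/4$. Lemma~\ref{small}(c) gives, uniformly in $I$, $\ell$ and $b$,
\begin{equation}\label{equi}
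 \#\{n\in I:(n,\fl{f(n)})\equiv b\pmod\ell\}=|I|\ell^{-s-1}+O(N^{1-\eta}).
\end{equation}
Put $Z:=N^{\eta/(4s+8)}$. On each block, apply Theorem~\ref{large} to $F(n_0+x_0,x_1,\dots,x_s)$ and $G(n_0+x_0,x_1,\dots,x_s)$, with $Z$ in place of $K$ and $X=N^{O(1)}$. This gives
\begin{equation}\label{tail}
 \#\{N<n\le2N:p\mid\mathcal D(n)\text{ for some }p>Z\}\ll NZ^{-c}\log N.
\end{equation}
By \eqref{equi}, the primes $M<p\le Z$ account for $O(N/M+Z^sN^{1-\eta})$ integers. This proves \eqref{main2}.

For \eqref{main1}, put $M:=Z^{c/2}$. By \eqref{equi},
\[
 \sum_{N<n\le2N}\ \sum_{\substack{\ell\mid\mathcal D(n)\\ \ell\le M}}\mu(\ell)
 =N\prod_p\Bigl(1-\frac{\rho(p)}{p^{s+1}}\Bigr)+O\bigl(NM^{-1/2}+N^{1-\eta/2}\bigr).
\]
The inner sum is the indicator of $\mathcal D(n)=1$, unless $\mathcal D(n)$ has a squarefree divisor greater than $M$. The integers counted in \eqref{tail} cause a total error $\ll MNZ^{-c}\log N=NM^{-1}\log N$. For every other exceptional $n$, the integer $\mathcal D(n)$ is nonzero and has a squarefree divisor in $(M,MZ]$. By \eqref{equi} there are $O(NM^{-1/2}+N^{1-\eta/2})$ such $n$, and by the divisor bound each causes an error $N^{o(1)}$. This proves \eqref{main1}.
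\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hardy}]
Condition (i) follows from \eqref{H1}. To verify (ii), fix an integer $k>1+\max_i\deg f_i$. Every nontrivial real combination $h$ of the $f_i$ has $\deg h^{(k)}>-k$, since otherwise $k$ integrations would give $Q\in\R[t]$ with $\deg(h-Q)\le0$. By Lemma~\ref{wronski} there is $\sigma\in(0,1)$ such that
\[
 \max_{k\le j<k+s}t^j|\xi\cdot f^{(j)}(t)|\ge t^\sigma\qquad(0\ne\xi\in\Z^s,\ t\text{ large}).
\]
Put $T:=\fl{N^{1-\sigma/(2k+2s)}}$, and take $D\ge k+s$ so large that \eqref{taylor} holds. If $0<|\xi|\le N^{\sigma/4}$, then for some $k\le j<k+s$ the number $|\xi\cdot f^{(j)}(n_0)|/j!$ is $\gg N^{\sigma/2}T^{-j}$. It is also less than $1/2$, by the choice of $k$. So $P$ is $(N^{\sigma/4},T)$-irrational. Summing Lemma~\ref{small}(a) over blocks, and then over dyadic $N\ge x^{1/2}$, gives (ii).

In the two examples, every nontrivial real combination is asymptotic to a nonzero multiple of a positive non-integral power of $t$. We take $F_1=x_1$ and $F_2=x_2$.
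\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:blocks}]
Put $k:=\fl a\ge1$. For $0\le j\le k$, let $g_j$ be the $j$-th forward difference of $t^a$. Since $g_j\asymp t^{a-j}$, Corollary~\ref{cor:hardy} applies to $g=(g_0,\dots,g_k)$. Put $\lambda_h(u):=\sum_{j\le k}\binom hju_j$. Newton's formula gives $(n+h)^a=\lambda_h(g(n))+o(1)$ for $0\le h\le H$. Let $\eta:=2^{-H-2}$. If $n$ is large and $\{g(n)\}\in[\eta,2\eta)^{k+1}$, it follows that
\[
 \fl{(n+h)^a}=\lambda_h(\fl{g(n)})\qquad(0\le h\le H).
\]
Let $\nu_p$ be the proportion of points of $\mathbb F_p^{k+1}$ at which no two of $\lambda_0,\dots,\lambda_H$ vanish. The point $(1,0,\dots,0)$ shows that $\nu_p>0$. For $p>H$ the forms are pairwise independent modulo $p$, so $\nu_p\ge1-H^2/p^2$. Thus $\prod_p\nu_p>0$.

By Theorem~\ref{bosh} and Weyl's criterion, $g(n)/\ell$ is equidistributed modulo $\Z^{k+1}$ for every $\ell$. So the $n$ with $\{g(n)\}$ in the box above, and with no prime $p\le M$ dividing two of the $\lambda_h(\fl{g(n)})$, have density $\eta^{k+1}\prod_{p\le M}\nu_p$. By \eqref{main2}, applied to each pair of forms, the primes $p>M$ remove a set of upper density $O_{a,H}(1/M)$. Now take $M$ large.
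\end{proof}

\section{Deleting the Coordinate \texorpdfstring{$n$}{n}}\label{sec:q3}

We use the following reduction here and in the next section. Let $(u_1(n),\dots,u_r(n))\in\Z^r$, $r\ge2$, be equidistributed modulo every integer. Let $\mathcal E(M,Z)$ be the number of $n\in(N,2N]$ for which $u_1(n)$ and $u_2(n)$ have a common prime divisor in $(M,Z]$. The $n$ for which no $p\le M$ divides all the $u_i(n)$ have density $\prod_{p\le M}(1-p^{-r})$. Hence the $u_i(n)$ are coprime with density $1/\zeta(r)$, provided that
\begin{equation}\label{goal}
 \lim_{M\to\infty}\ \limsup_{N\to\infty}\frac{\mathcal E(M,\infty)}N=0.
\end{equation}
We may restrict $N$ to integers. Below, $o(\cdot)$ refers to $N\to\infty$ with $M$ fixed.

\begin{proof}[Proof of Theorem~\ref{thm:q3}]
A nontrivial real combination $h$ of the $f_i$ is asymptotic to a nonzero multiple of one of them. By (B), $|h-Q|\gg f_1$ for every $Q\in\R[t]$. So (A) and Theorem~\ref{bosh} give equidistribution modulo every integer, and it remains to prove \eqref{goal} for $u_i(n)=\fl{f_i(n)}$. If $\deg f_1>0$, this follows from Corollary~\ref{cor:hardy} and \eqref{main2}.

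Suppose that $\deg f_1=0$. Put $Y:=f_1(N)$ and $V:=Nf_1'(N)$, both of size $N^{o(1)}$. By \eqref{H3}, $V/\log_3Y\to\infty$. Also $Y\ll V\log N$, by l'H\^opital's rule applied to $\log f_1\ge\log_2t$. By \eqref{H2}, the value $m=\fl{f_1(t)}$ ranges over $O(V)$ consecutive integers $m\asymp Y$ as $t$ ranges over $(N,2N]$. Each value is taken on an interval $I_m$ of length $O(N/V)$. We claim that, uniformly for $p\mid m$,
\begin{equation}\label{second}
 \#\{n\in I_m:p\mid\fl{f_2(n)}\}\ll\frac NV\Bigl(\frac1p+o\Bigl(\frac1{\log_2N}\Bigr)\Bigr).
\end{equation}
If $\deg f_2>0$, this follows from \eqref{equi} for $f_2$. If $\deg f_2=0$, put $V_2:=Nf_2'(N)$. Since $f_2/f_1$ is increasing, $V_2/V\ge f_2(N)/f_1(N)\succ\log_2N$. On $I_m$ the function $\fl{f_2}$ takes $O(V_2/V)$ consecutive values, each at $O(N/V_2)$ integers. This again gives \eqref{second}.

We sum \eqref{second} over $m$ and over $p\mid m$ with $p>M$. The primes $p>(\log Y)^2$ contribute $O(1/\log Y)$ to $\sum_{p\mid m}1/p$. Hence
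\[
 \frac1V\sum_m\sum_{\substack{p\mid m\\p>M}}\frac1p
 \ll\sum_{M<p\le(\log Y)^2}\frac1p\Bigl(\frac1p+\frac1V\Bigr)+o(1)
 \ll\frac1M+\frac{\log_3Y}V+o(1).
\]
Each $m$ has $O(\log Y/\log V)=O(\log_2N)$ prime factors greater than $V$. On average it has $O(\log_2N)$ prime factors up to $V$. Therefore $\mathcal E(M,\infty)\ll N/M+o(N)$.
\end{proof}

\section{Integers \texorpdfstring{$n$}{n} Relatively Prime to \texorpdfstring{$\fl{f(n)}$}{[f(n)]}}\label{sec:q4}

\begin{proof}[Proof of Theorem~\ref{thm:q4}\textup{(a)} and \textup{(c)}]
If $\deg(f-Q)>0$ for every $Q\in\R[t]$, apply Corollary~\ref{cor:hardy}. Otherwise $f=P+g$ with $P(t)=\sum_{j=1}^D\alpha_jt^j$ and $\deg g\le0$, and in part (a) we have $g\succ\Lambda$. In all cases Theorem~\ref{bosh} shows that $(n,\fl{f(n)})$ is equidistributed modulo every integer. We must prove \eqref{goal} for this pair.

Put $Y:=|g(N)|+2=N^{o(1)}$, so that $g\ll Y$ on $[N,2N]$. Put
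\[
 L:=\min_{q\in\N}\max\bigl(q,N\|q\alpha_1\|,\dots,N^D\|q\alpha_D\|\bigr),
\]
and let $q$ attain the minimum. If $L\ge2$, then $P$ is $(L/2,2N)$-irrational. Define
\[
 Q(t):=\sum_{j=1}^D\langle q\alpha_j\rangle t^j,\qquad
 \phi(t):=f(t)-\frac{Q(t)}q,\qquad
 m(n):=q\fl{f(n)}-Q(n).
\]
By minimality, $q$ and the coefficients of $Q$ have no common factor. We have $m(n)\in(q\phi(n)-q,q\phi(n)]$, so $m(n)\ll LY$. Since $Q(0)=0$, every common divisor of $n$ and $\fl{f(n)}$ divides $m(n)$. Let $\mathcal E_0$ be the number of $n\in(N,2N]$ with $m(n)=0$, and put $Z:=M+(\log LY)^2$.

\smallskip\noindent\emph{Step 1: the primes above $Z$, when $L\le N^{1/10}$.}
We show that
\begin{equation}\label{step1}
 \mathcal E(Z,\infty)\ll\mathcal E_0+NM^{-1/2}+o(N).
\end{equation}
The primes $p>Z$ dividing $q$ account for $O(NZ^{-1}\log LY)$ integers. For the other primes, cut $(N,2N]$ into $O(N^{1/2})$ intervals of length at most $N^{1/2}$. Since $q\phi'\ll N^{-4/5}$, the function $m(n)$ takes at most two values on the intersection of one interval with one class modulo $q$. A nonzero value has $O(\log LY)$ prime factors, and each $p\nmid q$ divides at most $N^{1/2}/(pq)+1$ elements of the intersection. Summing gives $O(NZ^{-1}\log LY+qN^{1/2}\log N)$. As $\log LY\le Z^{1/2}$, we obtain \eqref{step1}.

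\smallskip
Fix $c$ for which Lemma~\ref{small} and Theorem~\ref{large} hold with $s=1$ and $d=D$. We treat separately the $N$ with $L\ge Y^{2/c}$ and the others. The first inequality holds for all large $N$ if $P\notin\Q[t]$ and $g$ is bounded, because then $L\to\infty$. It also holds for all large $N$ if some $\alpha_j$ is irrational and not Liouville, because then $L$ exceeds a fixed positive power of $N$.

\smallskip\noindent\emph{Step 2: the case $L\ge Y^{2/c}$.}
Under each of our hypotheses, $L\to\infty$ along such $N$. Split $(N,2N]$ into $O(Y)$ intervals on which $\fl g$ is constant. On each of them, $u:=\fl{f(n)}-\fl{P(n)}$ takes at most two values. Lemma~\ref{small}(c) and (d) give
\[
 \mathcal E(M,Z')\ll N/M+Z'NL^{-c/2}\quad(Z'\ge M),\qquad\mathcal E_0\ll NL^{-c/2}.
\]
If $L\le N^{1/10}$, take $Z'=Z$ and use \eqref{step1}. If $L>N^{1/10}$, take $Z'=L^{c/4}$, and apply Theorem~\ref{large} to the pair $x_0,\ x_1+u$ for each of the $O(Y)$ values of $u$. This gives $\mathcal E(Z',\infty)\ll YN(Z')^{-c}\log N=o(N)$. In both cases $\mathcal E(M,\infty)\ll NM^{-1/2}+o(N)$.

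\smallskip\noindent\emph{Step 3: the case $L<Y^{2/c}$.}
Now either $g\succ\Lambda$, or $|g|\asymp\Lambda$ and $P\notin\Q[t]$. In the latter case $q\to\infty$, since $\|q\alpha_j\|\le L/N\to0$. With $V:=N|g'(N)|$, it follows from \eqref{H3} that in both cases
\begin{equation}\label{key}
 V\to\infty\qquad\text{and}\qquad\frac{\log_3Y}{q^{c/2}V}\to0.
\end{equation}
Put $\theta_j:=\alpha_j-\langle q\alpha_j\rangle/q$ and $W:=V+\max_j|\theta_j|N^j$. Then $W=N^{o(1)}$. By \eqref{H2}, for $N\le t\le2N$,
\[
 t\phi'(t)=\Psi(t/N)+o(W),\qquad\Psi(y):=Ng'(N)+\sum_{j=1}^Dj\theta_jN^jy^j.
\]
The polynomial $\Psi$ has height $\asymp W$. In particular, $\phi$ varies by $O(W)$ on $[N,2N]$. Fix $\eta\in(0,1)$, and discard the $t$ for which $t/N$ is within $\eta$ of the real part of a root of $\Psi$. This discards $O(\eta N)$ integers. What remains is a union $\mathcal I$ of at most $D+1$ intervals on which $|\Psi(t/N)|\gg\eta^DW$, and hence $|\phi'|\asymp_\eta W/N$. Since $m(n)=0$ implies $\phi(n)\in[0,1)$, we get $\mathcal E_0\ll\eta N+o(N)$.

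Let $M<p\le Z$, and consider $n\equiv pb\pmod{pq}$ with $1\le b\le q$. Then
\[
 p\mid\fl{f(n)}\iff\Bigl\{\frac{\phi(n)}p+\frac{Q(pb)}{pq}\Bigr\}<\frac1p.
\]
For given $b$, this confines $n\in\mathcal I$ to $O(W/p+1)$ intervals of length $O_\eta(N/W)$. As $Wpq=N^{o(1)}$, the number of solutions is
\begin{equation}\label{perclass}
 \ll_\eta\Bigl(\frac Wp+1\Bigr)\frac N{Wpq}.
\end{equation}
Moreover, there is no solution unless $Q(pb)/(pq)$ lies, modulo $1$, in a certain arc of length $O(W/p)$ that does not depend on $b$.

The polynomial $b\mapsto Q(pb)/(pq)$ has period $q$ modulo $1$. The least common denominator of its coefficients is at least $q/\gcd(q,p^D)$. This is at least $q^{1/2}$ for all but at most $2D$ primes, and those primes account for $O(N/M)$ integers $n$. For any other $p$, the polynomial is $(K,T)$-irrational for each $1\le K<q^{1/2}$ and all large $T$. Letting $T\to\infty$ in Lemma~\ref{small}(b), we see that only $O(q(W/p+q^{-c/2}))$ values of $b$ can contribute. We use this bound if $p>W$, and the trivial bound $q$ if $p\le W$. By \eqref{perclass},
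\[
 \#\{n\in\mathcal I:p\mid n,\ p\mid\fl{f(n)}\}\ll_\eta\frac Np\Bigl(\frac1p+\frac1{q^{c/2}W}\Bigr).
\]
Finally, $\sum_{p\le Z}1/p\ll\log_3Y$ for large $N$. So \eqref{key} and \eqref{step1} give
\[
 \mathcal E(M,\infty)\le O(\eta N)+O_\eta(NM^{-1/2})+o(N).
\]
Letting $N\to\infty$, then $M\to\infty$, and then $\eta\to0$, we obtain \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:q4}\textup{(b)} and \textup{(d)}]
Let $P=Q/q$ with $Q\in\Z[t]$ and $Q(0)=0$. Put $m(n):=q\fl{f(n)}-Q(n)$. This is the largest integer not exceeding $qg(n)$ that is congruent to $-Q(n)$ modulo $q$.

Suppose first that $g$ is bounded. Being eventually monotone, it makes $m(n)$ eventually constant on each class modulo $q$. If that constant is $0$, then $n\mid q\fl{f(n)}$, so $\gcd(n,\fl{f(n)})>1$ for $n>q$. If it is nonzero, then $\gcd(n,\fl{f(n)})$ divides it and is eventually periodic on the class. Thus $\mathcal S_f(x)/x$ tends to a rational number, and \eqref{watson} fails.

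Now let $1\prec g\ll\Lambda$. Fix $\eta\in(0,1/2)$, and let $H$ be a large integer. Split the primes greater than $q$ into consecutive blocks $\mathcal P_1,\mathcal P_2,\dots$, each minimal subject to $\prod_{p\in\mathcal P_i}(1-1/p)\le\eta$. Let $\Pi$ be the product of the primes in the first $H$ blocks. By the estimates of Mertens and Chebyshev, $\log_3\Pi\ll_{\eta,q}H$. Choose $m_0\in[\Pi,2\Pi)$ such that $m_0+i$ is divisible by every prime in $\mathcal P_i$, for $1\le i\le H$. Define a real number $N$ by
\[
 q|g(N)|=m_0+H/4.
\]
Then $N\to\infty$ with $H$, and \eqref{H3} gives $V:=N|g'(N)|\ll_{\eta,q}H$. If $g\prec\Lambda$, it gives $V=o(H)$. For fixed $R>1$, the function $q|g|$ increases by $(1+o(1))qV\log R$ on $[N,RN]$. Hence there is $R>1$, independent of $H$, such that for large $H$
\[
 |m(n)|\in\{m_0+1,\dots,m_0+H\}\qquad(N<n\le RN).
\]
If $g\prec\Lambda$, every fixed $R$ has this property.

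The $n\in(N,RN]$ in a given class modulo $q$ with $|m(n)|=m_0+i$ form an arithmetic progression of difference $q$. If such an $n$ is divisible by some $p\in\mathcal P_i$, then $p$ divides $m(n)+Q(n)=q\fl{f(n)}$, and so $p\mid\fl{f(n)}$. Sieving each of these $qH$ progressions, we find that
\[
 \mathcal S_f(RN)-\mathcal S_f(N)\le\eta(R-1)N+O(qH\Pi)=(\eta+o(1))(R-1)N,
\]
because $H\le\Pi\le q|g(N)|=N^{o(1)}$. This contradicts \eqref{watson} and proves (b). If $g\prec\Lambda$, we may take $R=1/\eta$ and let $\eta\to0$. This gives
\begin{equation}\label{zero}
 \liminf_{x\to\infty}\mathcal S_f(x)/x=0.
\end{equation}

For (d), let $\mathcal U_j$ be the interior of the set of $\alpha$ such that $\mathcal S_{\alpha t^k+g}(x)<x/j$ for some $x\ge j$. By \eqref{zero}, such an $x$ exists for every rational $\alpha$. A sufficiently small increase of $\alpha$ changes none of the values $\fl{\alpha n^k+g(n)}$ with $n\le x$. So every rational is the left endpoint of an open interval contained in $\mathcal U_j$, and $\mathcal U_j$ is dense. By Baire's theorem, $\bigcap_j\mathcal U_j\setminus\Q$ is the required set.
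\end{proof}

\appendix
\section{Proof of Lemma~\ref{wronski}}\label{app}

Ratios of nonzero elements of a Hardy field have limits in $[-\infty,\infty]$. So the real span of the $g_i$ has a basis $h_1\prec h_2\prec\dots\prec h_s$. All its members have finite degree, and $\deg h_1>\lambda$. We claim that the Wronskian of any such increasing sequence satisfies
\begin{equation}\label{wr}
 \deg\operatorname{Wr}(h_1,\dots,h_s)=\sum_{i=1}^s\deg h_i-\binom s2.
\end{equation}
This is clear for $s=1$. In general,
\[
 \operatorname{Wr}(h_1,\dots,h_s)=h_1^s\operatorname{Wr}\bigl((h_2/h_1)',\dots,(h_s/h_1)'\bigr).
\]
The quotients $h_i/h_1$ with $i\ge2$ tend to $\pm\infty$. By l'H\^opital's rule their derivatives are again increasing with respect to $\prec$. By \eqref{H1} these derivatives have degrees $\deg h_i-\deg h_1-1$. So \eqref{wr} follows by induction.

Consider the matrix $(t^jh_i^{(j)}/h_i)$ with $0\le j<s$ and $1\le i\le s$. Its entries have degree at most $0$ by \eqref{H1}, and its determinant has degree $0$ by \eqref{wr}. By Cramer's rule the entries of its inverse have absolute value at most $t^{o(1)}$. Write $\xi\cdot g=\sum_i\chi_ih_i$, so that $|\chi|\asymp|\xi|$. Applying the matrix to the vector $(\chi_ih_i(t))_i$, we obtain, uniformly in $\xi$,
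\[
 \max_{0\le j<s}t^j|\xi\cdot g^{(j)}(t)|\ge t^{-o(1)}\max_i|\chi_ih_i(t)|\ge|\xi|\,t^{\deg h_1-o(1)}.
\]
Any $0<\sigma<\min(1,\deg h_1-\lambda)$ therefore has the required property. \qed

\begin{thebibliography}{99}

\bibitem{BS} W.~Banks and I.~E. Shparlinski, \emph{On the greatest common divisor of integer parts of polynomials}, arXiv:2205.00253.

\bibitem{BR} V.~Bergelson and F.~K. Richter, \emph{On the density of coprime tuples of the form $(n,\fl{f_1(n)},\dots,\fl{f_k(n)})$, where $f_1,\dots,f_k$ are functions from a Hardy field}, in Number Theory -- Diophantine Problems, Uniform Distribution and Applications, Springer, 2017, 109--135.

\bibitem{Bha} M.~Bhargava, \emph{The geometric sieve and the density of squarefree values of invariant polynomials}, arXiv:1402.0031.

\bibitem{BD} A.~Bodin and P.~D\`ebes, \emph{Coprime values of polynomials in several variables}, arXiv:2105.13883.

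\bibitem{Bos} M.~Boshernitzan, \emph{Uniform distribution and Hardy fields}, J. Anal. Math. \textbf{62} (1994), 225--240.

\bibitem{BHB} T.~Browning and R.~Heath-Brown, \emph{The geometric sieve for quadrics}, arXiv:2003.09593.

\bibitem{Cas} J.~W.~S. Cassels, \emph{An Introduction to the Geometry of Numbers}, Springer, 1959.

\bibitem{Cham} J.~Champagne, \emph{On the greatest common divisor of $n,\fl{\alpha_1n},\fl{\alpha_2n^2},\dots,\fl{\alpha_kn^k}$}, arXiv:2607.27533.

\bibitem{Chat} A.~Chatterjee, \emph{On integers $n$ relatively prime to $\fl{\alpha n^2}$}, arXiv:2611.04345.

\bibitem{DD} F.~Delmer and J.-M. Deshouillers, \emph{On the probability that $n$ and $[n^c]$ are coprime}, Period. Math. Hungar. \textbf{45} (2002), 15--20.

\bibitem{DDM} J.-M. Deshouillers, M.~Drmota and C.~M\"ullner, \emph{Coprimality of consecutive elements in a Piatetski-Shapiro sequence}, in Number Theory in Memory of Eduard Wirsing, Springer, 2023, 91--98.

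\bibitem{DN} J.-M. Deshouillers and S.~Naik, \emph{Coprimality of elements in regular sequences with polynomial growth}, arXiv:2506.20956.

\bibitem{DT} M.~Drmota and R.~F. Tichy, \emph{Sequences, Discrepancies and Applications}, Lecture Notes in Math. 1651, Springer, 1997.

\bibitem{Eke} T.~Ekedahl, \emph{An infinite version of the Chinese remainder theorem}, Comment. Math. Univ. St. Pauli \textbf{40} (1991), 53--59.

\bibitem{EL} P.~Erd\H os and G.~G. Lorentz, \emph{On the probability that $n$ and $g(n)$ are relatively prime}, Acta Arith. \textbf{5} (1959), 35--44.

\bibitem{Est} T.~Estermann, \emph{On the number of primitive lattice points in a parallelogram}, Canad. J. Math. \textbf{5} (1953), 456--459.

\bibitem{FW} N.~Frantzikinakis and M.~Wierdl, \emph{A Hardy field extension of Szemer\'edi's theorem}, Adv. Math. \textbf{222} (2009), 1--43.

\bibitem{GT} B.~Green and T.~Tao, \emph{The quantitative behaviour of polynomial orbits on nilmanifolds}, Ann. of Math. (2) \textbf{175} (2012), 465--540.

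\bibitem{Poo} B.~Poonen, \emph{Squarefree values of multivariable polynomials}, Duke Math. J. \textbf{118} (2003), 353--373.

\bibitem{Ros} M.~Rosenlicht, \emph{Hardy fields}, J. Math. Anal. Appl. \textbf{93} (1983), 297--311.

\bibitem{Suz} Y.~Suzuki, \emph{Relatively prime pairs in the Piatetski-Shapiro sequences}, arXiv:2403.10866.

\bibitem{Wat} G.~L. Watson, \emph{On integers $n$ relatively prime to $[\alpha n]$}, Canad. J. Math. \textbf{5} (1953), 451--455.

\end{thebibliography}

\end{document}
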